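\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath}

\newcommand{\eps}{\epsilon}
\newcommand{\teps}{\tilde{\epsilon}}
\newcommand{\thH}{\theta_H}
\newcommand{\thc}{\theta_c}
\newcommand{\ben}{\begin{equation}}
\newcommand{\een}{\end{equation}}

\begin{document}
\title{Quantum Nucleation in a Ferromagnetic Film with the Dipolar
Interaction in a Magnetic Field at an Arbitrary Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the exponent of quantum nucleation and the crossover
temperature for a thin ferromagnetic film in an inclined magnetic field
without neglecting the dipolar interaction. However weak, this
interaction changes the known laws near the critical field. The barrier
disappears at a lower field, the instanton becomes a packet of stripes,
and the nucleation exponent vanishes with the power $1/2$ of the distance
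to that field instead of $3/4$. Its coefficient is obtained in closed
form, and the earlier law is recovered as one limit of a scaling function.
Close to the instability the rate grows monotonically as the field is
turned toward the plane of the film. For a field opposite to the
magnetization the power changes from $1/2$ to $1/4$.
\end{abstract}

\pacs{75.45.+j, 75.30.Gw, 75.60.Jk, 75.70.Ak}
\maketitle

Take a ferromagnetic film of thickness $z_t$, magnetized along an easy
axis $\hat z$ normal to its plane, and apply a field ${\bf H}$ at an angle
$\pi/2\le\thH\le\pi$ to $\hat z$. The uniform state stays locally stable
up to a critical field. Below that field it can decay by forming a
nucleus, at a rate proportional to $\exp(-U/k_BT)$ at high temperature and
to $\exp(-B_Q)$ at $T=0$. The two exponents are equal at the crossover
temperature $T_c=U/k_BB_Q$. Tunneling is fast enough to be seen only very
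near the critical field, where the nucleus is large. This makes the
dipolar energy $E_{dd}$ important even if it is small compared with the
anisotropy energy. At small wave number $k$ its nonlocal part is linear in
$k$, whereas the exchange energy is quadratic, so it cannot be dropped for
a sufficiently large nucleus. In this paper we keep $E_{dd}$. We assume an
ideal film without dissipation and work to exponential accuracy.

The instanton for a film was found by Chudnovsky and Gunther~\cite{chu}
for $\thH=\pi$, and Ferrera and Chudnovsky~\cite{fer} continued it to
finite temperature. Following the work of Miguel and
Chudnovsky~\cite{mig} on small particles, Kim~\cite{kim} treated an
inclined field. With $\eps=1-H/H_c$, where $H_c$ is the critical field for
uniform rotation, he obtained $B_Q\propto\eps^{3/4}$ and
$T_c\propto\eps^{1/4}$, and found that the rate and $T_c$ are largest at
one and the same intermediate angle. His calculation was extended to
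tetragonal and hexagonal crystals, with the same powers~\cite{zho}, and to
antiferromagnets~\cite{lu}. All of these works use a local energy. More
recently, false vacuum decay has been studied in an Ising chain with
long-range ferromagnetic coupling at weak bias~\cite{pag} and in a dipolar
supersolid~\cite{kir}. In classical micromagnetics it has long been known
that $E_{dd}$ can make a uniform film unstable against
stripes~\cite{mul,cla,fal}. To our knowledge its effect on the instanton
of Refs.~\cite{chu,kim} has not been calculated.

We shall show that for $\thH<\pi$ the barrier vanishes at a field
$H_*<H_c$, and that $B_Q\propto\teps^{1/2}$ and $T_c\propto\teps^{1/2}$
for small $\teps=1-H/H_*$. The coefficients are given by
Eqs.~(\ref{BQ})--(\ref{Tc}) for any dipolar coupling. For weak coupling
the whole critical region is described by one scaling function,
Eq.~(\ref{scal}). The law of Ref.~\cite{kim} is its limit for
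$\eps\gg\eps_*=1-H_*/H_c$, with a correction that decays only as
$(\eps_*/\eps)^{1/4}$. Near $H_*$ the maximum of the rate at an
intermediate angle is absent. For $\thH=\pi$ we find
$B_Q\propto\eps^{1/4}$ and $U\propto\eps^{3/4}$, in place of $\eps^{1/2}$
and $\eps$.\\

We start from the spin coherent state path integral for
${\bf m}={\bf M}/M_0$. The local energy density is that of
Ref.~\cite{kim},
\ben
 K_1(m_x^2+m_y^2)+K_2m_y^2+\tfrac12C(\nabla{\bf m})^2
 -M_0{\bf H}\cdot{\bf m},
\een
with $K_2\ge0$ and ${\bf H}$ in the $xz$-plane. The film is taken to be
much thinner than $\ell=(C/2\pi M_0^2)^{1/2}$ and than the size of the
nucleus, so that ${\bf m}$ does not depend on $z$. Its dipolar energy is
then~\cite{har}
\ben
 E_{dd}=2\pi M_0^2z_t\int_k\Big\{{\cal N}|m_{z,k}|^2
 +(1-{\cal N})|\hat{\bf k}\cdot{\bf m}_k|^2\Big\},\qquad
 {\cal N}=\frac{1-e^{-kz_t}}{kz_t},
\een
where $\int_k=\int d^2k/(2\pi)^2$. We put ${\cal N}=1-kz_t/2$. The next
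term is smaller than the exchange energy by a factor $z_t^2/3\ell^2$. The
constant in ${\cal N}$ replaces $K_1$ by $K=K_1-2\pi M_0^2$, which we
assume to be positive. This replacement is understood whenever we quote
the local theory. Let
\ben
 r_0=\sqrt{\frac{C}{2K}},\quad J=\frac{M_0}{\hbar\gamma},\quad
 N=Jr_0^2z_t,\quad {\bf h}=\frac{M_0{\bf H}}{2K},\quad
 \kappa=\frac{K_2}{K},\quad g=\frac{\pi M_0^2z_t}{Kr_0},
\een
where $\gamma$ is the gyromagnetic ratio. We measure length in $r_0$,
imaginary time in $\hbar J/2K$ and energy in $2Kr_0^2z_t$, and write
${\bf m}=(\sqrt{1-n^2}\sin\theta,\,n,\,\sqrt{1-n^2}\cos\theta)$. Up to a
total derivative the Euclidean action is
\begin{gather}
 S_E/\hbar=N\int d\tau\Big[\,i\!\int d^2r\,n\,\partial_\tau\theta
 +{\cal E}\Big],\label{act}\\
 {\cal E}=\int d^2r\Big[\frac{1-m_z^2}{2}+\frac{\kappa n^2}{2}
 +\frac{(\nabla{\bf m})^2}{2}-{\bf h}\cdot{\bf m}\Big]
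 +\frac g2\int_k k\Big(|\hat{\bf k}\cdot{\bf m}_k|^2-|m_{z,k}|^2\Big),
 \label{en}
\end{gather}
with the energy of the initial state subtracted. The local theory
corresponds to $g=0$.

The initial state has $n=0$ and $\theta=\theta_0$, where $\theta_0$ is the
minimum of $V(\theta)=\frac12\sin^2\theta-h\cos(\theta-\thH)$ that starts
from $0$ at $h=0$. With $s=\sin\theta_0$ and $c=\cos\theta_0$, the
condition $V'=0$ gives
\ben
 V''=\cos2\theta_0+h\cos(\theta_0-\thH),\qquad V'''=-3sc,\qquad
 V''''=-3\cos2\theta_0-V''.
 \label{der}
\een
For $\delta=\theta-\theta_0$ the quadratic part of Eq.~(\ref{en}) is
\ben
 {\cal E}_2=\frac12\int_k\Big\{[\Delta+(k-q)^2]|\delta_k|^2
 +(\kappa+s^2+V''+k^2)|n_k|^2
 +\frac gk|ck_x\delta_k+k_yn_k|^2\Big\},
 \label{quad}
\een
where
\ben
 q=gs^2/2,\qquad \Delta=V''-q^2 .
\een
This form is positive for $\Delta>0$. At $\Delta=0$ it vanishes for $n=0$
and ${\bf k}=\pm q\hat y$. Thus the uniform state becomes unstable against
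stripes before $V''$ reaches zero. Solving $V'=0$ and $V''=q^2$ for the
field, we find the critical curve
\ben
 h_{*x}=s(s^2+q^2),\qquad h_{*z}=-c(c^2-q^2).
 \label{crit}
\een
We denote the value of $\theta_0$ on this curve by $\theta_*$. The ratio
$-h_{*z}/h_{*x}$ falls monotonically from $\infty$ to $0$ as $\theta_*$
grows from $0$ to the root of $c=q$. Hence each $\pi/2\le\thH<\pi$ has
exactly one $\theta_*$, which decreases with $\thH$ and satisfies
$q\le c$. For $g=0$, Eq.~(\ref{crit}) is the Stoner-Wohlfarth astroid,
with $H_*=H_c$ and $\theta_*=\thc$, where $\cot^3\thc=|\cot\thH|$.\\

Let us first take a fixed angle $\pi/2<\thH<\pi$ and $\eps\ll1$. Then
$\thc-\theta_0\simeq\sqrt{2\eps/3}$~\cite{kim}, and Eq.~(\ref{der}) gives
$a^2\equiv V''\simeq sc\sqrt{6\eps}$. The stability condition is
$\lambda<1$, where
\ben
 \lambda=\frac qa=\Big(\frac{\eps_*}{\eps}\Big)^{1/4},\qquad
 \eps_*=\frac{g^4\sin^6\thc}{96\cos^2\thc}.
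 \label{lam}
\een
In particular $g$ is at most of order $a$. On the instanton, $k$ and
$\partial_\tau$ are of order $a$, $\delta$ is of order $a^2$, and $n$ is
of order $a^3$. The leading terms of the action density are of order
$a^6$. They are $in\partial_\tau\delta$, $\frac12(\kappa+s^2)n^2$,
$-\frac12sc\,\delta^3$, and all terms of Eq.~(\ref{quad}) quadratic in
$\delta$, including the dipolar ones. The other terms are of higher order.
The Gaussian integral over $n$ gives $\frac12M(\partial_\tau\delta)^2$
with $M=1/(\kappa+\sin^2\thc)$. We put $\delta=(2a^2/3sc)u$ and measure
length in $1/a$ and time in $\sqrt M/a$. The action becomes
$N\sqrt M(4a^3/9s^2c^2)I[u]$, where
\begin{gather}
 I[u]=\tfrac12\langle u,Pu\rangle-\tfrac13\int u^3,\label{I}\\
 P=1+\omega^2+k^2-2\lambda k+\lambda\rho_0\,k_x^2/k,\qquad
 \rho_0=2\cot^2\thc .\label{P}
\end{gather}
Here $\langle u,Pu\rangle=\int_pP|u_p|^2$, $p=(\omega,{\bf k})$ and
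$\int_p=\int d^Dp/(2\pi)^D$. The dimension is $D=3$ for the instanton. It
is $D=2$, with $\omega$ omitted, for the thermal nucleus.

Every solution of $Pu=u^2$ with finite action obeys
$\langle u,Pu\rangle=\int u^3=6I$. Therefore the action of a nonzero
solution is at least
\ben
 F_D(\lambda)=\inf_{\int u^3>0}\,
 \frac{\langle u,Pu\rangle^3}{6\,(\int u^3)^2}.
 \label{F}
\een
A suitable multiple of a minimizer is a solution with exactly this action,
and a minimizer exists by the following standard argument. For $\lambda<1$
the form $\langle u,Pu\rangle$ is equivalent to $\int[u^2+(\nabla u)^2]$.
A minimizing sequence with $\langle u_j,Pu_j\rangle=1$ has, after
translations, a subsequence with a weak limit $u\ne0$~\cite{lio}, and
$\int u_j^3=\int u^3+\int(u_j-u)^3+o(1)$~\cite{bre}. For
$t=\langle u,Pu\rangle$ this implies $1\le t^{3/2}+(1-t)^{3/2}$. Hence
$t=1$ and the convergence is strong. We arrive at
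\ben
 B_Q=2.41\,Nf\,\eps^{3/4}F_3(\lambda),\qquad
 U=\tfrac{16}{3}Kr_0^2z_t\,\eps\,F_2(\lambda),
 \label{scal}
\een
where $2.41=4\sqrt2\,6^{3/4}/9$, and $f=(M/\sin2\thc)^{1/2}$ is the
angular factor of Ref.~\cite{kim}. The coefficients $105.2$ and $41.3$
computed there correspond to $F_3(0)=43.7$ and $F_2(0)=7.75$.

The dipolar terms destroy the $O(3)$ symmetry of the instanton, but
Eq.~(\ref{F}) gives control of $F_D$ without it. At $\lambda=0$ the
minimizer is the positive solution $Q$ of $-\nabla^2Q+Q=Q^2$, which is
radial and unique up to translation~\cite{kwo}. For a radial function
$k_x^2/k$ averages to $k/2$. Taking $u=Q$ we get, for all $\lambda<1$,
\ben
 F_D(\lambda)\le F_D(0)\big[1-\gamma_D(2-\cot^2\thc)\lambda\big]^3,
 \qquad \gamma_D=\frac{\langle Q,kQ\rangle}{\int Q^3}>0 .
 \label{tan}
\een
As $\lambda\to0$ the true minimizers form a minimizing sequence of the
local problem, so after translation and normalization they converge
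strongly to $Q$. Inserting them in Eq.~(\ref{F}) shows that
Eq.~(\ref{tan}) is an equality up to $o(\lambda)$. The leading correction
to the local theory is thus of order $g\eps^{-1/4}$. It enhances
nucleation for $\cot^2\thc<2$, that is, for $\thH<160.5^\circ$, and
suppresses it at larger angles.

An explicit bound follows from $u=(1+\alpha r)e^{-\alpha r}$, where $r$ is
the radius in $D=3$. Its transform is proportional to
$(\alpha^2+p^2)^{-3}$. In units of $\pi/\alpha^3$, the integrals
$\int u^2$, $\int(\nabla u)^2$, $\langle u,ku\rangle$ and $\int u^3$ are
$7$, $3\alpha^2$, $16\alpha/5$ and $736/243$. With $\alpha^2=7/3$,
\ben
 F_3(\lambda)\le43.95\,\big[1-0.349\,(2-\cot^2\thc)\lambda\big]^3 .
 \label{up}
\een
For lower bounds we combine H\"older's inequality with the sharp
Hausdorff-Young inequality~\cite{bec}. For any positive $P$ they give
\ben
 \Big(\int|u|^3\Big)^2\le\Big(\frac34\Big)^D\langle u,Pu\rangle^3
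 \int_pP^{-3},\qquad
 \int u^4\le\Big(\frac{4}{3\sqrt3}\Big)^D\langle u,Pu\rangle^2
 \int_pP^{-2}.
 \label{HY}
\een
Hence $F_D\ge(4/3)^D/(6\int_pP^{-3})$. At $\lambda=0$ the two bounds on
$F_3$ are $39.7$ and $43.95$.

We now prove that at the other end of the range, where
$\mu=1-\lambda^2\to0$,
\ben
 F_D=\tfrac13\sigma_D\sqrt{\rho_0}\;\mu^{2-D/2}\,[1+o(1)].
 \label{thr}
\een
Here
\ben
 \sigma_D=\inf_\psi
 \frac{[\int(|\nabla\psi|^2+|\psi|^2)]^2}{4\int|\psi|^4}
 \label{sig}
\een
is the least action for $-\nabla^2\psi+\psi=\psi^3$. It is the same for
real and complex $\psi$, since replacing $\psi$ by $|\psi|$ does not
increase the quotient. The values $\sigma_3=18.9$ and $\sigma_2=5.85$ are
known from the local problem at $\thH=\pi$~\cite{chu}. The splitting used
below is borrowed from the theory of solitary water waves, where kernels
similar to Eq.~(\ref{P}) occur~\cite{ben}.

Write $b=\mu^{2-D/2}$ and fix a small $R<\lambda/3$. Let $\Omega$ be the
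two balls of radius $R$ around $p=\pm\lambda\hat y$. Since
$P=\mu+\omega^2+(k-\lambda)^2+\lambda\rho_0k_x^2/k$, we have on $\Omega$
\ben
 P=[1+O(R)]\,\big[\mu+\omega^2+\rho_0k_x^2+(|k_y|-\lambda)^2\big].
 \label{Pom}
\een
Outside $\Omega$ we have $P\ge C_R(1+p^2)$, with $C_R>0$ independent of
$\mu$. Split $u=v+w$, where the spectrum of $v$ lies in $\Omega$ and that
of $w$ lies outside. Normalize $u$ by $E_v+E_w=1$, where
$E_v=\langle v,Pv\rangle$ and $E_w=\langle w,Pw\rangle$. No three vectors
of $\Omega$ add up to zero, so $\int v^3=0$. Equations (\ref{HY}) and
(\ref{Pom}) give $\int v^4=O(1/b)$. By Sobolev's inequality
$\int|w|^{8/3}$ and $\int|w|^3$ are bounded. H\"older's inequality then
gives $\int vw^2=O(b^{-1/4})$, so that
\ben
 \int u^3=3\int v^2w+O(b^{-1/4}).
 \label{cub}
\een
The spectrum of $v^2$ lies within $2R$ of the points $0$ and
$\pm2\lambda\hat y$, at all of which $P=1$. By the Schwarz inequality,
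\ben
 \Big(\int v^2w\Big)^2\le E_w\langle v^2,P^{-1}v^2\rangle
 =[1+O(R)]\,E_w\int v^4 .
 \label{sch}
\een
Put $v=Ae^{i\lambda y}+{\rm c.c.}$, with the spectrum of $A$ in $|p|<R$.
Then $\int v^4=6\int|A|^4$. Up to a factor $1+O(R)$,
$E_v=2\int(\mu|A|^2+|\partial_\tau A|^2+\rho_0|\partial_xA|^2
+|\partial_yA|^2)$. After a rescaling of the coordinates, Eq.~(\ref{sig})
gives
\ben
 \int v^4\le[1+O(R)]\,\frac{3E_v^2}{8\sigma_D\sqrt{\rho_0}\,b}.
 \label{gn}
\een
Since $E_wE_v^2\le4/27$, Eqs.~(\ref{cub})--(\ref{gn}) yield
\ben
 \Big(\int u^3\Big)^2\le
 \frac{1+O(R)+o(1)}{2\sigma_D\sqrt{\rho_0}\,b}.
\een
This bound is also reached. Take for $A$ the rescaled minimizer of
Eq.~(\ref{sig}), with its spectrum cut off at $|p|=R$. The cutoff has no
effect as $\mu\to0$, because the spectrum has width $\sqrt\mu$. Take
$w\propto P^{-1}v^2$, whose spectrum lies outside $\Omega$, and choose
$E_v=2/3$. Letting $\mu\to0$ and then $R\to0$ proves Eq.~(\ref{thr}).

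No symmetry or shape of the nucleus was assumed here. The least action is
attained asymptotically by a packet of stripes parallel to the plane of
the field, rather than by a round bubble. Using $\mu\simeq\teps/2\eps_*$
in Eq.~(\ref{scal}), we obtain
\ben
 B_Q=\frac{2\sqrt6}{27}\,\sigma_3Ng
 \sqrt{\frac{\teps}{\kappa+\sin^2\thc}},\qquad
 U=\frac{8\sqrt2}{9}\,\sigma_2Kr_0^2z_t\,\teps\cot\thc .
 \label{weak}
\een

The stripe instanton can be calculated without assuming that $g$ is small,
and including $\thH=\pi/2$. We fix $g$ and $\thH$, and expand
Eq.~(\ref{act}) in $\Delta$ by the method of amplitude
equations~\cite{cro}. From now on $s$, $c$ and $q$ are taken at
$\theta_*$, and we use the notation
\ben
 \xi=2gq=g^2s^2,\qquad \zeta=q^2/c^2\le1,\qquad W=\kappa+s^2+2q^2 .
\een
Let $\delta=\delta_1+\delta_2$ with $\delta_1=Ae^{iqy}+{\rm c.c.}$ The
amplitude $A$ is of order $\Delta^{1/2}$ and varies on the scale
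$\Delta^{-1/2}$ in space and time. The field $\delta_2$ contains the
zeroth and second harmonics. Both $\delta_2$ and $n$ are of order
$\Delta$, and we need the action density to order $\Delta^2$. Apart from
$in\partial_\tau\delta$, every term odd in $n$ carries a factor
$k_x=O(\Delta^{1/2})$. The anharmonic terms that contain $n$ are therefore
$O(\Delta^{5/2})$, and so are those from $k_x^2|m_{x,k}|^2/k$. It is
enough to keep $n$ and $k_x$ in the quadratic action.

Near ${\bf k}=\pm q\hat y$ the stiffness of $n$ in Eq.~(\ref{quad}) is
$W+gq$, and $n$ is coupled to $i\partial_\tau\delta+gc(k_xk_y/k)\delta$.
When $n$ is integrated out, the product of these two sources drops out,
because it is odd under $p\to-p$. The coefficient of $k_x^2$ becomes
$gc^2/q-g^2c^2/(W+gq)$. The mass and the stiffness along $x$ are thus
\ben
 M_*=\frac{1}{W+\xi/2},\qquad \rho=\frac{2W\cot^2\theta_*}{W+\xi/2}.
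 \label{mass}
\een
The anharmonic terms follow from Eq.~(\ref{der}) and from
$m_z=c-s\delta-\frac12c\delta^2+\frac16s\delta^3+\cdots$. With $k$ acting
as an operator, they are
\ben
 -\frac{sc}{2}\big(\delta^3+g\,\delta^2k\delta\big)
 -\frac{3\cos2\theta_*+q^2}{24}\,\delta^4
 -\frac g2\Big(\frac{c^2}{4}\,\delta^2k\delta^2
 -\frac{s^2}{3}\,\delta^3k\delta\Big).
 \label{anh}
\een
The cubic part averages to zero on $\delta_1$. Its term linear in
$\delta_2$ is $-\frac12sc\,\delta_2(3+\xi+gk)\delta_1^2$. The stiffness of
$\delta_2$ equals $q^2$ at both $k=0$ and $k=2q$. The corresponding parts
of $\delta_1^2$ have mean squares $4|A|^4$ and $2|A|^4$. Eliminating
$\delta_2$, and averaging the quartic part of Eq.~(\ref{anh}) over a
period, we get $-\Lambda|A|^4$ with
\ben
 \Lambda=\frac{s^2c^2}{4q^2}\big[2(3+\xi)^2+(3+2\xi)^2\big]
 +\frac{3\cos2\theta_*+q^2}{4}+\frac{\xi c^2}{4}-2q^2 .
 \label{Lam}
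\een
To relate $\Delta$ to the field we differentiate $V'=0$, which gives
$d\theta_0/d\teps=-sc/q^2$. Then $dV''/d\teps=3s^2c^2/q^2
+\cos2\theta_*-q^2$ and $dq^2/d\teps=-4c^2$. These results can be written
as
\begin{gather}
 \Delta=\frac{\cot^2\theta_*}{g^2}\,X\teps,\qquad
 X=12+5\xi-\zeta(4+\xi),\label{X}\\
 \Lambda=\frac{\cot^2\theta_*}{g^2}\,Y,\qquad
 Y=27+\tfrac{99}{4}\xi+\tfrac{25}{4}\xi^2-\zeta\big(3+\tfrac74\xi\big).
 \label{Y}
\end{gather}
Since $\zeta\le1$, we have $X\ge8$ and $Y\ge24$. The quartic term is thus
destabilizing for every $g$ and every $\pi/2\le\thH<\pi$, and the uniform
state is only metastable just below $H_*$. The effective action is
\ben
 \frac{S_E}{\hbar}=N\int d\tau\,d^2r\,\Big[M_*|\partial_\tau A|^2
 +\rho|\partial_xA|^2+|\partial_yA|^2+\Delta|A|^2-\Lambda|A|^4\Big].
 \label{amp}
\een
The substitution $A=(\Delta/2\Lambda)^{1/2}\psi$ and a rescaling of the
coordinates reduce it to the problem (\ref{sig}). The instanton has the
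action $N\sigma_3\sqrt{M_*\rho\Delta}/\Lambda$, and the static nucleus has
the reduced energy $\sigma_2\sqrt\rho\,\Delta/\Lambda$. Our main result is
therefore
\begin{align}
 B_Q&=\sigma_3\,Ng\,\frac{\sqrt{2WX}}{(W+\xi/2)\,Y}\;\teps^{1/2},
 \label{BQ}\\
 U&=2\sigma_2\,Kr_0^2z_t\cot\theta_*
 \sqrt{\frac{2W}{W+\xi/2}}\;\frac XY\;\teps,\label{U}\\
 k_BT_c&=\frac{2\sigma_2}{\sigma_3}\,\frac KJ\,\frac{\cot\theta_*}{g}
 \sqrt{(W+\xi/2)X}\;\teps^{1/2}.\label{Tc}
\end{align}
The relative corrections are of order $\teps^{1/2}$ at fixed $g$ and
$\thH$. For $g\to0$ at $\thH>\pi/2$ we have $X\to12$ and $Y\to27$, and we
recover Eq.~(\ref{weak}), which was derived by a different method. In that
limit we have proved that the reduced action has no lower saddle point.
For finite $g$, Eq.~(\ref{BQ}) is the action of the instanton that
bifurcates from the uniform state. It is the least action for
Eq.~(\ref{amp}) and tends to zero at $H_*$, but we have not proved the
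corresponding global statement for the full spin action.\\

We turn to the field opposite to the magnetization, $\thH=\pi$, with
$\kappa>0$. Here $\theta_0=q=0$, so that $H_*=H_c$, and
$V=\frac12\eps\delta^2-\frac18\delta^4+\cdots$ up to a constant. On the
instanton $\delta$, $k$ and $\partial_\tau$ are at most of order
$\eps^{1/2}$, and $n$ is of order $\eps$. The only dipolar term that
contributes to the action density at the leading order $\eps^2$ is
$\frac12g(k_x^2/k)|\delta_k|^2$, which is the kernel known from the theory
of magnetization ripple~\cite{har}. Integrating out $n$ gives the mass
$1/\kappa$. With $\delta=\sqrt{2\eps}\,u$, the reasoning that led to
Eq.~(\ref{scal}) gives
\begin{gather}
 B_Q=2N\sqrt{\eps/\kappa}\;G_3(\nu),\qquad
 U=4Kr_0^2z_t\,\eps\,G_2(\nu),\qquad \nu=g/\sqrt\eps,\\
 G_D(\nu)=\inf_u\frac{\langle u,Pu\rangle^2}{4\int u^4},\qquad
 P=1+\omega^2+k^2+\nu k_x^2/k .
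\end{gather}
Since $G_D(0)=\sigma_D$, the result of Ref.~\cite{chu} holds for
$\eps\gg g^2$.

For $\eps\ll g^2$ we put $k_x=\eta/\sqrt\nu$. This extracts a factor
$\sqrt\nu$ from $G_D$ and replaces $P$ by
$P_\nu=1+\omega^2+k^2+\eta^2/k$, where $k^2=k_y^2+\eta^2/\nu$. As
$\nu\to\infty$, $P_\nu$ tends almost everywhere to
$P_\infty=1+\omega^2+k_y^2+\eta^2/|k_y|$. Moreover,
\ben
 P_\nu\ge1+\omega^2+\max(k_y^2,|\eta|^{4/3}),
\een
and the inverse square of the right side is integrable for $D=2$ and $3$.
By dominated convergence, $P_\nu^{-1/2}\to P_\infty^{-1/2}$ in $L^4$. The
infimum in question equals $\frac14\|P_\nu^{-1/2}\|^{-4}$, with the norm
of $P_\nu^{-1/2}$ as an operator from $L^2$ to $L^4$. By the second
inequality (\ref{HY}), the norm of such an operator is at most the $L^4$
norm of its symbol. Hence the norms converge, and $G_D(\nu)/\sqrt\nu$
tends to the infimum $G_D^\infty$ formed with $P_\infty$. We obtain
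\ben
 B_Q=2G_3^\infty N\sqrt{g/\kappa}\;\eps^{1/4},\qquad
 U=4G_2^\infty Kr_0^2z_t\sqrt g\;\eps^{3/4}.
 \label{pi}
\een
The two pure numbers satisfy
\ben
 9.7<G_3^\infty<25,\qquad 6.2<G_2^\infty<9 .
\een
The lower bounds follow from Eq.~(\ref{HY}), since $8\pi\int_pP_\infty^{-2}$
equals $\sqrt2$ for $D=3$ and $\Gamma(\frac34)^2/\Gamma(\frac32)$ for
$D=2$. For the upper bounds we use $u={\rm Re}\,(1+x^2-iy)^{-3/2}$. It has
$\int u^2=\pi/2$ and $\int u^4=0.576$, and the mean values of $k_y^2$ and
$\eta^2/|k_y|$ are $15/16$ and $1$. We multiply it by $1/\cosh\tau$ for
$D=3$ and optimize the scale of each coordinate.\\

The limiting laws are collected in Table~\ref{tab}. At the same small
distance from the instability, Eq.~(\ref{pi}) is much larger than
Eq.~(\ref{BQ}). The conclusion of Ref.~\cite{kim} that an inclined field
favors nucleation therefore survives. The position of the optimum does
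not. In the local theory it lies at an intermediate angle fixed by
$\kappa$, for example $112.9^\circ$ for $\kappa=1$. In contrast, the
coefficient of $\teps^{1/2}$ in Eq.~(\ref{BQ}) increases strictly with
$\thH$ for every $g$ and $\kappa$.

To see this, note that $s^2$, $\xi$ and $\zeta$ all increase as $\thH$
decreases, and that $B_Q^2\propto[W/(W+\xi/2)^2]\,X/Y^2$. Let a prime
denote $d/d(s^2)$. The first factor decreases if $\xi W'/2<WW'+g^2W$. This
is true because $W=\kappa+s^2+g^2s^4/2$ satisfies $s^2W'\le2W$. The second
factor decreases in both $\xi$ and $\zeta$, since for $0\le\zeta\le1$
\begin{gather}
 \partial_\xi\ln X\le\frac1{2+\xi}
 <\frac{46+25\xi}{27+25\xi+7\xi^2}\le2\,\partial_\xi\ln Y,\\
 -\partial_\zeta\ln X\ge\frac{4+\xi}{12+5\xi}
 >\frac{6+7\xi/2}{24+23\xi}\ge-2\,\partial_\zeta\ln Y .
\end{gather}
For the crossover temperature we have
$T_c^2\propto(\kappa/s^2+1+g^2/2+\xi/2)(1-s^2)X$. Its logarithmic
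derivative is at most $g^2/(2+g^2)-1+g^2/2$, which is negative for
$g\le1$. Thus, of any two fixed directions in $\pi/2\le\thH<\pi$ compared
at the same sufficiently small $\teps$, the one nearer to the film plane
has the larger rate. For $g\le1$ it also has the lower $T_c$, so that the
rate and $T_c$ are no longer largest at the same angle. The range of
$\teps$ in which this holds depends on the angles, and it shrinks to zero
as $\thH\to\pi$.

The effect is sizable where the rate is observable, say at $B_Q\approx30$.
Take $K_1=K_2=10^7$~erg/cm$^3$ and $M_0=500$~emu/cm$^3$ as in
Ref.~\cite{kim}, together with $C=2\times10^{-6}$~erg/cm and $z_t=3$~nm.
Then $g=0.081$ and $N=960$. At $\thH=135^\circ$ the local theory gives
$B_Q=30$ for $\eps=2.8\times10^{-5}$. Although $\eps_*$ is only
$1.1\times10^{-7}$, we have $\lambda=0.25$, and Eq.~(\ref{up}) gives
$B_Q\le23$. The factor $e^{-B_Q}$ is larger by at least $10^3$.

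As a second example take a cobalt-like film with $M_0=1400$~emu/cm$^3$,
$K=3\times10^6$~erg/cm$^3$, $K_2=0$, $C=3\times10^{-6}$~erg/cm and
$z_t=2$~nm, so that $g=0.58$ and $N=7.5\times10^3$. For $\theta_*=45^\circ$
we have $\thH=132.6^\circ$ and $\eps_*=3.0\times10^{-4}$. The local theory
predicts $B_Q\approx2500$ at $H_*$, where the barrier has in fact
disappeared. Equation (\ref{BQ}) gives $B_Q=1.6\times10^4\,\teps^{1/2}$.
This equals 30 at $\teps\approx4\times10^{-6}$, where $\Delta/q^2<0.01$
and $T_c\approx2$~mK. Such conditions are demanding. The thermal law
(\ref{U}) offers an easier test, since its slope depends on the angle
while the slope in the local theory does not.

In conclusion, we have included the dipolar interaction in the theory of
quantum nucleation in a film, for field directions from in-plane to
antiparallel. The powers $3/4$ and $1/2$ of the local theory hold only for
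$\eps\gg\eps_*$ and $\eps\gg g^2$, respectively. Closer to the instability
they are replaced by $1/2$ and $1/4$. For an inclined field we have given
the critical field and the limiting forms of $B_Q$, $U$ and $T_c$
explicitly. The function $F_D$ at intermediate $\lambda$ and the constants
$G_D^\infty$ have only been bounded. The prefactor of the rate and the
order of the crossover have not been considered. Since $\eps_*\propto
z_t^4$ at fixed material constants, the thickness of the film provides a
way to move an experiment from one regime to the other.

\begin{thebibliography}{99}
\bibitem{chu} E. M. Chudnovsky and L. Gunther, Phys. Rev. B {\bf 37}, 9455
 (1988).
\bibitem{fer} A. Ferrera and E. M. Chudnovsky, Phys. Rev. B {\bf 53}, 354
 (1996).
\bibitem{mig} M.-C. Miguel and E. M. Chudnovsky, Phys. Rev. B {\bf 54},
 388 (1996).
\bibitem{kim} G.-H. Kim, arXiv:cond-mat/9703069.
\bibitem{zho} Y. Zhou, R. L\"u, J.-L. Zhu, and L. Chang,
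 arXiv:cond-mat/0005491.
\bibitem{lu} R. L\"u {\it et al.}, arXiv:cond-mat/0006201.
\bibitem{pag} V. Pagni, L. Batini, and N. Defenu, arXiv:2607.03274.
\bibitem{kir} W. Kirkby, L. Chomaz, and T. Gasenzer, arXiv:2604.11603.
\bibitem{mul} M. W. Muller, Phys. Rev. {\bf 122}, 1485 (1961); A. Hubert
 and R. Sch\"afer, {\it Magnetic Domains} (Springer, Berlin, 1998).
\bibitem{cla} D. Clarke, O. A. Tretiakov, and O. Tchernyshyov,
 arXiv:cond-mat/0612346.
\bibitem{fal} L. Fallarino, O. Hovorka, and A. Berger, Phys. Rev. B
 {\bf 94}, 064408 (2016).
\bibitem{har} K. J. Harte, J. Appl. Phys. {\bf 39}, 1503 (1968).
\bibitem{lio} P.-L. Lions, Ann. Inst. H. Poincar\'e C {\bf 1}, 223 (1984).
 For $D=2,3$, a bounded sequence in $H^1$ whose $L^3$ (or $L^4$) norm does
 not tend to zero has, after translations, a subsequence with a nonzero
 weak limit.
\bibitem{bre} H. Brezis and E. Lieb, Proc. Amer. Math. Soc. {\bf 88}, 486
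 (1983). The splitting holds for bounded sequences in $L^3$ that converge
 almost everywhere, and likewise for the fourth power in $L^4$.
\bibitem{kwo} B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl.
 Stud. {\bf 7A}, 369 (1981); M. K. Kwong, Arch. Rational Mech. Anal.
 {\bf 105}, 243 (1989).
\bibitem{bec} W. Beckner, Ann. Math. {\bf 102}, 159 (1975). For
 $1<j\le2$ and $1/j+1/j'=1$, one has
 $\|u\|_{j'}\le(j^{1/j}/j'^{1/j'})^{D/2}(\int_p|u_p|^j)^{1/j}$.
\bibitem{ben} T. B. Benjamin, J. Fluid Mech. {\bf 245}, 401 (1992);
 B. Buffoni, M. D. Groves, and E. Wahl\'en, J. Math. Fluid Mech. {\bf 24},
 55 (2022).
\bibitem{cro} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65},
 851 (1993).
\end{thebibliography}

\begin{table}[h]
\caption{Limiting laws for $g\ll1$ and $\eps\ll1$. The first two rows are
for a fixed angle $\pi/2<\thH<\pi$, and the last two are for $\thH=\pi$.
The second and fourth rows are obtained here. In the first row the
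coefficient of $T_c$ is $41.3/105.2=0.39$, in agreement with
Ref.~\cite{zho}; it is printed as $0.22$ in Ref.~\cite{kim}.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Range & $B_Q/Jr_0^2z_t$ & $U/Kr_0^2z_t$ & $k_BT_cJ/K$\\ \hline
$\eps\gg\eps_*$ \cite{kim} & $105.2\,f\eps^{3/4}$ & $41.3\,\eps$ &
 $0.39\,\eps^{1/4}/f$\\
$\teps\ll\eps_*$ & $3.43\,g\sqrt M\,\teps^{1/2}$ &
 $7.35\,\teps\cot\thc$ & $2.14\,\teps^{1/2}\cot\thc/(g\sqrt M)$\\ \hline
$\eps\gg g^2$ \cite{chu} & $37.9\,\kappa^{-1/2}\eps^{1/2}$ &
 $23.4\,\eps$ & $0.62\,(\kappa\eps)^{1/2}$\\
$\eps\ll g^2$ & $2G_3^\infty(g/\kappa)^{1/2}\eps^{1/4}$ &
 $4G_2^\infty g^{1/2}\eps^{3/4}$ &
 $2(G_2^\infty/G_3^\infty)(\kappa\eps)^{1/2}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
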